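\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}

\title{The Hurwitz constant\\ of a negatively curved manifold: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $e$ be a cusp of a geometrically finite manifold of pinched
negative curvature. Hersonsky and Paulin showed that the Hurwitz constant
of $e$ is positive and finite, expressed it by the heights of closed
geodesics, and computed it for once-punctured hyperbolic tori. We give
short proofs of these results. In the general case, a convexity argument
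takes the place of Anosov's closing lemma. For tori, the computation comes
down to one inequality for the discriminant of a binary quadratic
form.\footnote{{\bf AMS codes:} 53C22, 11J06, 30F35. {\bf Keywords:}
Hurwitz constant, cusp, closed geodesic, once-punctured torus, systole.}
\end{abstract}

\section{Introduction}

Let $e$ be a cusp of a complete, non elementary, geometrically finite
Riemannian manifold $M$ whose sectional curvature lies between two negative
constants. Hersonsky and Paulin \cite{HP} carried the approximation of real
numbers by fractions over to this setting. A geodesic line starting from
$e$ is {\it rational} if it ends in $e$, and {\it irrational} if it visits
some compact set at arbitrarily large times. A rational line $r$ has a
{\it depth} $D(r)$, and a function $d$ measures how close two lines are
(see Section~\ref{sec:lines}). For an irrational line $\xi$, let $K(\xi)$
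be the infimum of the $K>0$ such that
$$d(r,\xi)\leq K e^{-D(r)}$$
for infinitely many rational lines $r$. The {\it Hurwitz constant} is
$K_{M,e}=\sup_\xi K(\xi)$.

Let $\beta_e$ be the Busemann function of $e$, normalized so that
$\{\beta_e>0\}$ is the maximal embedded horoball neighborhood of $e$. The
{\it height} of a geodesic $g$ is $\hgt(g)=\sup_g\beta_e$, and its
{\it asymptotic height} is $h(g)=\limsup_{t\to+\infty}\beta_e(g(t))$. Write
\begin{itemize}
\item $h_{M,e}$ for the infimum of the asymptotic heights of irrational
lines;
\item $h'_{M,e}$ for the infimum of the heights of the lines in the convex
core $C(M)$ that converge to a cusp in neither direction;
\item $h''_{M,e}$ for the infimum of the heights of closed geodesics.
\end{itemize}

Our first aim is to prove the main theorem of \cite{HP}. It gathers
Theorems 1.1 and 1.2 of that paper, in their full form (Theorems 3.1, 3.2
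and 3.4; all numbers refer to the arXiv version).

\begin{theo}[Hersonsky--Paulin]\label{theo:main}
One has $0<K_{M,e}<\infty$ and
$$-\log 2K_{M,e}=h_{M,e}=h'_{M,e}=h''_{M,e}.$$
\end{theo}

The finiteness of $K_{M,e}$ is the analogue of Dirichlet's theorem. The
substantial step is to find a closed geodesic near a recurrent ray, and
for this \cite{HP} quotes Anosov's closing lemma \cite{Ano}. The later
descriptions of the whole spectrum by Maucourant \cite{Mau} and by
Parkkonen and Paulin \cite{PP} rest on the same lemma, of which geometric
proofs can be found in \cite{CS,EK}. We keep the outline of \cite{HP},
including the translation into horoballs that goes back to Ford
\cite{For}, but we prove the closing step directly. The observation is that
an isometry with no axis near a point $x$ preserves a convex set at a
prescribed small distance from $x$, and that recurrence forbids such a set.
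No stable manifolds, quasi-geodesics or fixed point arguments at infinity
are needed.

\medskip
Our second aim is the principal computation of \cite{HP} (Theorem 1.3
there). Let $\sys M$ be the length of a shortest closed geodesic of $M$.
The {\it modular torus} is the quotient of $\HH^2$ by the commutator
subgroup of ${\rm PSL}_2(\ZZ)$.

\begin{theo}[Hersonsky--Paulin]\label{theo:torus}
If $M$ is a once-punctured hyperbolic torus of finite area, then
$$K_{M,e}=\frac{1}{2\sinh(\frac12\sys M)}\geq\frac1{\sqrt5},$$
and the value $1/\sqrt5$ is taken exactly at the modular torus. The infimum
$h''_{M,e}$ is attained by a simple closed geodesic, and by every shortest
closed geodesic. The Hurwitz constant is continuous and proper on the
moduli space ${\cal M}_{1,1}$. Wherever a given simple curve is shortest,
it is a real-analytic function of the Fenchel--Nielsen coordinates.
\end{theo}

In \cite{HP} the Hurwitz constant is called real-analytic on the orbifold
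${\cal M}_{1,1}$. This holds only in the piecewise sense just stated; see
Remark~\ref{rem:analytic}.

The proof in \cite{HP} first reduces the range of the Fenchel--Nielsen
coordinates, using the known maximum of the systole \cite{Schmu}. It then
locates four horoballs around a fundamental domain and excludes the
passages between them one by one, by monotonicity arguments and numerical
evaluations. The work of A.~Schmidt \cite{Schmi} and Haas \cite{Haa} offers
another approach, through a full Markov theory for these tori. We use
neither. A single ideal triangle yields a closed geodesic $\alpha$ such
that
\begin{equation}\label{eq:sandwich}
\sinh\frac{\ell(\alpha)}2\;\leq\; e^{\hgt(g)}\;\leq\;\sinh\frac{\ell(g)}2
\qquad\text{for every closed geodesic } g,
\end{equation}
where $\ell$ denotes length. Thus $\alpha$ is both shortest and lowest.
The maximum of the systole comes out along the way.

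The closest precedent is Springborn's proof of Markov's theorem \cite{Spr},
set on the modular torus. He determines how far a geodesic crossing an ideal
triangle can stay from three horocycles at its vertices, and
Lemma~\ref{lem:triangle} is in substance his bound. We derive it by putting
weights into the classical discriminant argument for the constant $\sqrt5$
(compare \cite{Con}). The weights of edges and their behavior under flips
are due to Penner \cite{Pen}, and the link between traces and Markov's
equation to Cohn \cite{Coh}. The sections of \cite{HP} on the cut locus and
on continued sequences are not treated here.

\section{Lines starting from a cusp and their heights}\label{sec:lines}

Write $M=X/\Gamma$, where $X$ is the universal cover, with distance $d_X$.
We use the following standard facts (see \cite{BGS,BH} for the first two
and \cite{Bow} for the third).

\begin{enumerate}
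\item[(A)] Horoballs are convex, and the distance to a closed convex set is
a convex function. Asymptotic rays become arbitrarily close. An element of
$\Gamma-\{1\}$ either translates an axis, or is parabolic and preserves
every horoball centered at its fixed point. There is $\delta>0$ such that
in every triangle, possibly with ideal vertices, each side lies within
$\delta$ of the union of the others, and some three points, one on each
side, are mutually within $\delta$.
\item[(B)] For every $\epsilon>0$ there is $R\geq1$ with this property: if
the endpoints of a segment of length $2R$ are within $1$ of a closed convex
set $C$, then its midpoint is within $\epsilon$ of $C$. (Project the
endpoints to $C$, cut the resulting quadrilateral along a diagonal, and
compare both triangles with triangles of constant negative curvature.)
\item[(C)] Removing disjoint open horoball neighborhoods of the cusps from
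$C(M)$ leaves a compact set $M_0$. Since a ray that stays in a horoball
tends to its center, every ray in $C(M)$ that does not converge to a cusp
meets $M_0$ at arbitrarily large times.
\end{enumerate}

Let $P\subset\partial X$ be the orbit of parabolic points corresponding to
$e$. The lift of $\beta_e$ is $\beta=\sup_{p\in P}\beta_p$, where
$(\beta_p)$ is an equivariant family of Busemann functions, with $\beta_p$
increasing towards $p$. Put $B_p(h)=\{\beta_p\geq h\}$. By the
normalization, the $B_p(0)$ have disjoint interiors. Hence {\it for each
$h$ the family $(B_p(h))_{p\in P}$ is locally finite}. Indeed, if $B_p(h)$
meets a compact set, then $B_p(0)$ contains an open unit ball centered
within $|h|+1$ of that set, and these balls are disjoint.

We now recall the definitions of $D$ and $d$. Fix a point $\infty$ of $P$.
For $x\in\partial X-\{\infty\}$, let $L_x$ be the line from $\infty$ to
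$x$, parametrized so that $\beta_\infty(L_x(t))=-t$. Let $b_x$ be the
Busemann function centered at $x$ with $b_x(L_x(t))=t$. A sum of two
Busemann functions is maximal along the line joining their centers, so
$b_x\leq-\beta_\infty$. Set
$$d_\infty(x,y)=\tfrac12\exp\Big(-\sup_{L_y}b_x\Big).$$
For two lines starting from $e$, the value of $d$ is the infimum of
$d_\infty(x,y)$ over their lifts $L_x,L_y$. The rational lines are the
images of the $L_p$ with $p\in P-\{\infty\}$. The depth $D(p)\geq0$ of such
a line is the distance from $B_\infty(0)$ to $B_p(0)$. Thus
$\beta_p=b_p-D(p)$, and
\begin{equation}\label{eq:ford}
d_\infty(p,x)\leq\tfrac12e^{-h}e^{-D(p)}
\quad\Longleftrightarrow\quad L_x\text{ meets }B_p(h).
\end{equation}

\begin{lemm}\label{lem:dictionary}
Every irrational line $\xi$ satisfies $K(\xi)=\frac12e^{-h(\xi)}$.
\end{lemm}

\begin{proof}
Let $L_x$ be a lift of $\xi$, so that $x\notin P$. Fix $h\in\RR$, and let
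$P_h$ be the set of $p\in P-\{\infty\}$ satisfying (\ref{eq:ford}). If
$p\neq\infty$ and $L_x(t)\in B_p(h)$, then $t\geq h$, since
$\beta_p\leq b_p\leq-\beta_\infty$. The horoballs $B_p(h)$ form a locally
finite family, and each meets $L_x([h,+\infty[)$ in a bounded set. So $P_h$
is infinite if and only if $\beta(L_x(t))\geq h$ for arbitrarily large $t$.

It remains to check that for each $D\geq0$, only finitely many $p\in P_h$
have $D(p)\leq D$. This shows that the infimum defining $d(r,\xi)$ is
attained, and that an infinite $P_h$ gives infinitely many rational lines.
Take such a $p$, with $L_x(t)\in B_p(h)$, and put $T=D+h+2\delta$. If
$t>T$, consider the triangle with vertices $\infty$, $L_p(D+h)$, $L_x(t)$.
The values of $\beta_\infty$ show that $L_x(T)$ is at least $2\delta$ away
from the side contained in $L_p$. It is therefore within $\delta$ of the
finite side, which lies in $B_p(h)$ by convexity. Whether or not $t>T$,
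the horoball $B_p(h)$ thus comes within $\delta$ of $L_x([h,T])$. Local
finiteness ends the proof.
\end{proof}

\begin{rema}
The function $d$ is symmetric when $M$ is locally symmetric, but a priori
not in general. Both orders of its arguments occur in \cite{HP}. We have
defined $K_{M,e}$ with $d(r,\xi)$, the order for which the exact formula is
proved there. The inequalities $0<K_{M,e}<\infty$ hold with either order,
because $d_\infty(y,x)\leq e^{3\delta}d_\infty(x,y)$. To see this, take
points $L_x(s)$, $L_y(t)$ and $o\in\,]x,y[$ mutually within $\delta$. Along
$L_y$ we have $2b_x\leq b_x+b_y\leq b_x(o)+b_y(o)\leq2t+3\delta$, whereas
$b_y(L_x(s))\geq t-\delta$.
\end{rema}

\section{The Hurwitz constant and closed geodesics}

In this section we prove Theorem~\ref{theo:main}, starting with the closing
step.

\begin{lemm}\label{lem:closing}
Let $\rho$ be a geodesic ray in $M$ that visits some compact set at
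arbitrarily large times, and let $0<\epsilon\leq\frac14$. Then some closed
geodesic lies in the closed $3\epsilon$-neighborhood of $\rho$.
\end{lemm}

\begin{proof}
Lift $\rho$ to $X$ and take $R$ as in (B). At the visiting times $t\geq R$,
the pairs $(\rho(t-R),\rho(t))$ stay, modulo $\Gamma$, in a compact subset
of $X\times X$. So there are $s\geq R$, $t\geq s+R$ and $\gamma\in\Gamma$
with
$$d_X(\gamma\rho(s),\rho(t))\leq\epsilon,\qquad
d_X(\gamma\rho(s-R),\rho(t-R))\leq\epsilon .$$
As $t-s>\epsilon$, we have $\gamma\neq1$.

We claim that $\gamma$ has an axis passing within $2\epsilon$ of $\rho(s)$.
Otherwise $\gamma$ preserves a closed convex set $C$ at distance exactly
$2\epsilon$ from $\rho(s)$: a horoball if $\gamma$ is parabolic, and a tube
around its axis if it is not. The convex function
$u(\tau)=d_X(\rho(\tau),C)$ has $u(s)=2\epsilon$, and $u(t)\leq3\epsilon$
by the invariance of $C$. Hence $u\leq3\epsilon$ on $[s,t]$, and
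$$u(s+R)\leq3\epsilon\leq1,\qquad
u(s-R)\leq u(t-R)+\epsilon\leq4\epsilon\leq1 .$$
Now (B) gives $u(s)\leq\epsilon$, a contradiction.

Let $y$ be a point of the axis within $2\epsilon$ of $\rho(s)$. Then
$\gamma y$ is within $3\epsilon$ of $\rho(t)$. By convexity the segment
$[y,\gamma y]$ stays within $3\epsilon$ of $\rho$, and it projects onto a
closed geodesic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\rho$ be a ray in $C(M)$ that does not converge to a cusp. By (C),
Lemma~\ref{lem:closing} applies to all its subrays. Since $\beta_e$ is
$1$-Lipschitz, it follows that $h(\rho)\geq h''_{M,e}$. Therefore
$h_{M,e}$ and $h'_{M,e}$ are at least $h''_{M,e}$.

Conversely, a closed geodesic $g$ is one of the lines in the definition of
$h'_{M,e}$. Moreover, the line from $\infty$ to an endpoint of a lift of
$g$ is asymptotic to that lift, so it projects to an irrational line $\xi$
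with $h(\xi)=\hgt(g)$. Hence $h_{M,e}=h'_{M,e}=h''_{M,e}$.

This number is finite, because closed geodesics exist ($M$ is non
elementary) and all of them meet the compact set $M_0$. Finally,
$K_{M,e}=\frac12e^{-h_{M,e}}$ by Lemma~\ref{lem:dictionary}.
\end{proof}

\section{The case of once-punctured tori}

In this section $M=\HH^2/\Gamma$ is a once-punctured torus of finite area.
We replace $\Gamma$ by its preimage in ${\rm SL}_2(\RR)$, and conjugate it
so that $B_\infty(0)=\{\operatorname{Im}\zeta\geq1\}$ in the upper
half-plane.

A nonzero vector $v=(v',v'')$ of $\RR^2$ defines a Busemann function
$$\beta_v(\zeta)=\log\frac{\operatorname{Im}\zeta}{|v''\zeta-v'|^2}$$
centered at $v'/v''$, and $v\mapsto\beta_v$ is
${\rm SL}_2(\RR)$-equivariant. The functions $\beta_p$ of
Section~\ref{sec:lines} correspond to the pairs $\pm v$ in
$V=\Gamma\cdot(1,0)$. Write $[u,v]=\det(u,v)$. Each of the next two
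formulas is checked by moving $v$ to $(1,0)$.

First, the horoballs of two vectors $u\neq\pm v$ of $V$ are at distance
$2\log|[u,v]|$. We call $|[u,v]|$ the {\it weight} of the line joining
their centers. Weights are at least $1$. Only finitely many values lie
below a given bound, by local finiteness and because the stabilizer of
$\infty$ acts cocompactly on horizontal lines. The value $1$ occurs, since
the cusp neighborhood is maximal.

Second, the endpoints of a geodesic $L$ are the zeros of a real binary
quadratic form $Q$ of discriminant $1$, and
\begin{equation}\label{eq:form}
\sup_L e^{\beta_v}=\frac1{2|Q(v)|}.
\end{equation}

The right-hand inequality of (\ref{eq:sandwich}) is now immediate. Every
lift of $g$ is the axis of some $\gamma\in\Gamma$ of trace
$2\cosh(\ell(g)/2)$. If $c$ is the lower left entry of $\gamma$, this axis
is a half-circle of radius $\sinh(\ell(g)/2)/|c|$. Here $|c|\geq1$, because
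$c=[v,\gamma v]$ for $v=(1,0)$. The left-hand inequality takes two lemmas.

\begin{lemm}\label{lem:triangle}
Let $v_1,v_2,v_3\in V$ be the vertices of an ideal triangle, and let
$\lambda_i$ be the weight of the side opposite to $v_i$. Assume that each
$\lambda_i^2$ is at most the sum of the other two, and put
$$w=\frac{\lambda_1^2+\lambda_2^2+\lambda_3^2}{\lambda_1\lambda_2\lambda_3}.$$
If a form $Q$ of discriminant $1$ takes nonzero values of both signs at
$v_1,v_2,v_3$, then $m=\min_i|Q(v_i)|$ satisfies $m^2(w^2-4)\leq1$.
\end{lemm}

\begin{proof}
We may assume that $m>0$. By Cramer's rule, the vectors
$e_i=\pm\lambda_iv_i$ add up to $0$ for suitable signs. After renumbering,
and changing the sign of $Q$ if necessary, the values of $Q$ at
$e_1,e_2,e_3$ are $ma,-mb,-mc$, where
$$a\geq a_0=\lambda_1^2,\qquad b\geq b_0=\lambda_2^2,\qquad
c\geq c_0=\lambda_3^2 .$$
The basis $(e_2,e_3)$ has determinant $\pm\lambda_1\lambda_2\lambda_3$, and
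in it the form $Q/m$ has coefficients $-b$, $a+b+c$, $-c$. Taking the
discriminant, and writing $b=b_0+s$ and $c=c_0+t$, we get
\begin{align*}
(\lambda_1\lambda_2\lambda_3/m)^2
&=(a+b+c)^2-4bc\;\geq\;(a_0+b+c)^2-4bc\\
&=(a_0+b_0+c_0)^2-4b_0c_0\\
&\qquad+2s(a_0+b_0-c_0)+2t(a_0+c_0-b_0)+(s-t)^2 .
\end{align*}
The three terms on the last line are nonnegative. Hence
$m^{-2}\geq w^2-4/\lambda_1^2\geq w^2-4$.
\end{proof}

Recall that a simple geodesic arc from the cusp to itself extends to an
ideal triangulation of $M$. Such a triangulation has three edges and two
triangles, each triangle being bounded by all three edges.

\begin{lemm}\label{lem:flip}
Some ideal triangulation of $M$ has weights $1,y,z$ with $1\leq y\leq z$
and $z^2\leq1+y^2$. Moreover, $M$ has a simple closed geodesic $\alpha$
with
$$2\cosh\frac{\ell(\alpha)}2=w,\qquad\text{where }
w=\frac{1+y^2+z^2}{yz}.$$
\end{lemm}

\begin{proof}
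An arc of weight $1$ is simple, since it consists of two radial rays of the
maximal cusp neighborhood, joined at a point of self-tangency. Extend it to
an ideal triangulation whose other weights $y\leq z$ have the least
possible sum.

Cutting $M$ along the edges of weights $1$ and $y$ gives an ideal
quadrilateral whose opposite sides are paired. Represent its vertices, in
cyclic order, by $v_1,\dots,v_4\in V$ with $[v_i,v_j]>0$ for $i<j$ and
$$[v_1,v_2]=[v_3,v_4]=1,\qquad [v_2,v_3]=[v_1,v_4]=y .$$
One diagonal has weight $z$. The other has weight $z'\geq z$, by
minimality. The Pl\"ucker identity gives
$zz'=[v_1,v_3][v_2,v_4]=1+y^2$, so $z^2\leq1+y^2$.

One of the side pairings $\gamma$ sends $v_2$ to $\pm v_1$ and $v_3$ to
$\pm v_4$. The two signs agree since $\det\gamma=1$, and we may take them
positive. Then
$$y\tr\gamma=[\gamma v_2,v_3]+[v_2,\gamma v_3]=z+z',$$
so $\tr\gamma=w>2$. This side pairing is represented by a simple closed
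curve, so its axis projects onto a simple closed geodesic $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:torus}]
Lift the triangulation of Lemma~\ref{lem:flip} to $\HH^2$. A lift $L$ of a
closed geodesic $g$ crosses some triangle. Its endpoints are not parabolic,
so it separates one vertex from the other two, and its form $Q$ takes both
signs at the vertices. Lemma~\ref{lem:triangle} and (\ref{eq:form}) give
$$e^{\hgt(g)}\geq\tfrac12\sqrt{w^2-4}=\sinh\frac{\ell(\alpha)}2 .$$
This completes the proof of (\ref{eq:sandwich}). It follows that
$\ell(\alpha)=\sys M$, and that every shortest closed geodesic has height
$h''_{M,e}=\log\sinh(\frac12\sys M)$. By Theorem~\ref{theo:main},
\begin{equation}\label{eq:value}
K_{M,e}=\frac1{2\sinh(\frac12\sys M)}=\frac1{\sqrt{w^2-4}} .
\end{equation}

Since $0\leq z-y<1$ and $y\geq1$, we have $1+(z-y)^2\leq1+z-y\leq yz$.
Therefore
$$2<w=2+\frac{1+(z-y)^2}{yz}\leq3,$$
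with $w=3$ only if $y=z=1$. These weights determine the quadrilateral and
its side pairings, so at most one torus has $w=3$. The modular torus does,
because its traces are integers. This proves the assertion about
$1/\sqrt5$.

The remaining assertions are read off from (\ref{eq:value}). The systole is
continuous on ${\cal M}_{1,1}$, and the sets $\{\sys\geq\epsilon\}$ with
$\epsilon>0$ are compact by Mumford's criterion \cite{Ber}. Where a given
simple curve is shortest, $\sys M$ is its Fenchel--Nielsen length
coordinate.
\end{proof}

\begin{rema}\label{rem:analytic}
The lift of the Hurwitz constant to Teichm\"uller space is not
real-analytic everywhere. Otherwise the systole would be real-analytic, by
(\ref{eq:value}). By the collar lemma, the systole equals the length of a
fixed simple curve on the open set where that curve is short enough. The
two functions would then agree on the whole Teichm\"uller space. But the
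length of the curve is unbounded, while the systole is bounded because
$w\leq3$.
\end{rema}

\end{document}
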